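\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Ebb}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Row}{\mathcal R}
\newcommand{\Col}{\mathcal C}

\title{Expected Linear-Time Equilibria in Random Win--Lose Games\\ at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a Nash equilibrium of a random win--lose game can be found in
expected time linear in the size of the game, whatever its density. If
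\(A,B\in\{0,1\}^{n\times n}\) have independent Bernoulli\((p)\) entries, then a
single deterministic algorithm, which is not told \(p\), returns an exact
equilibrium in a time \(T(A,B)\) satisfying
\[
        \sup_{0\le p\le1}\Ebb\,T(A,B)=O(n^2).
\]
Expected polynomial time was previously known outside two ranges of \(p\), near
\(1/n\) and near \(1/\sqrt n\), which Collevecchio, Lugosi, Vetta and Zhang left
open. The bound persists if the success probabilities vary from entry to entry
within a constant factor.

A deterministic reduction confines the search to vertex sets of the game digraph
that are covered by disjoint cycles. When the degrees are polynomially large, an
overlap decomposition of the second moment produces a well-spread family of
cycles supporting equilibria. Concentration then shows that such a cycle is
absent only with probability \(e^{-\Theta(n\log n)}\). When the degrees are
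small, we prove a dichotomy: outside an event of probability \(O(e^{-Kn})\), with
\(K\) arbitrary, either a cycle of logarithmic length supports an equilibrium or
there are few candidate supports in total.
\end{abstract}

\section{Introduction}

A two-player game with \(n\) actions per player is given by two \(n\times n\)
payoff matrices \(A\) and \(B\). It always has a Nash equilibrium
\cite{Nash1951}, but computing one is PPAD-complete \cite{CDT2009}. This remains
true for \emph{win--lose} games, in which every payoff is \(0\) or \(1\)
\cite{AKV2005}.

Random games are more tractable. B\'ar\'any, Vempala and Vetta \cite{BVV2007}
proved that a game with iid Gaussian or uniform payoffs has an equilibrium with
two actions per player with probability \(1-O(1/\log n)\). They asked whether
equilibria of random games can be found in polynomial \emph{expected} time. This
is a much stronger requirement. The known general algorithms take exponential
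time, so they can serve as a fallback only on an event of probability
\(e^{-Kn}\) with \(K\) sufficiently large.

Collevecchio, Lugosi, Vetta and Zhang \cite{CLVZ2025} took up the question for
win--lose games with iid Bernoulli\((p)\) entries, where \(p=p(n)\). They obtained
expected polynomial time in the three ranges
\[
        p\le\frac{0.3849}{n},
        \qquad
        \frac{\log^9n}{n}\le p\le\frac{2^{-8}e^{-52}}{\sqrt n},
        \qquad
        p\ge\frac{0.977}{\sqrt n},
\]
and left the two intervals in between as an open problem. Each interval has its
own difficulty. Near \(1/\sqrt n\), two actions of one player have a common
winning reply with probability bounded away from zero. A constant fraction of
the short cycles on which the known argument rests are therefore useless. Near
\(1/n\), equilibria of small support are absent with probability as large as
\(e^{-O(n)}\). The present paper closes both intervals, with a proof that covers
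all \(p\).

The starting point is deterministic. Encode the game by the bipartite digraph
\(D\) with an arc from each action to each winning reply. Unless the game has an
evident pure equilibrium, some equilibrium is determined by a vertex set that is
covered by disjoint directed cycles. Such sets can be listed in order of size at
polynomial cost per set. Our algorithm looks for an evident pure equilibrium and
then runs through this list.

The main result, Theorem~\ref{thm:main}, is that its running time satisfies
\[
        \Ebb\,T(A,B)\le Cn^2
        \qquad\text{for all }n\text{ and all }p\in[0,1].
\]
All but \(O(1)\) of the expected time is spent on the initial scan and on writing
the answer. The entries need not be identically distributed: it suffices that
they are independent, with success probabilities within a fixed factor of one
another.

The probabilistic content is Theorem~\ref{thm:dichotomy}. Call a cycle
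\emph{stable} if no two of its vertices have a common out-neighbor; uniform play
on such a cycle is an equilibrium. For fixed \(K\) and \(\eps\), with probability
\(1-O(e^{-Kn})\),
\[
        \begin{gathered}
        D\text{ has a stable cycle of length }O(\log n),\quad\text{or}\\
        np=O(1)\text{ and at most }e^{\eps n}\text{ vertex sets are covered by disjoint cycles.}
        \end{gathered}
\]
In the second case exhaustive search is affordable, because at bounded degree a
pure equilibrium is missing only with exponentially small probability.

For \(np\ge n^\gamma\) the proof counts square subgames that carry a stable cycle.
We follow the plan used by H\"aggblom \cite{Haggblom2026} for nearly singular
minors of a Gaussian matrix. A deterministic reduction leads to a family of
square submatrices, pairs of these are sorted by overlap, and each overlap class
is bounded by conditioning on the common part. In that paper the overlap profile
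controls a variance. Here it has a second use: it shows that no small set of
vertices, arcs or vertex pairs meets many stable cycles. The family therefore
survives every modification of \(D\) that Talagrand's inequality permits at the
probability scale \(e^{-cn\log n}\). Combining a second moment with concentration
goes back to Frieze \cite{Frieze1990}.

For \(np\le n^\gamma\) the cycles may be too long for this argument. We show
instead that a directed expander of linear size contains a stable cycle, once a
few exceptional vertices have been removed. If there is no such expander, then
\(D\) is nearly acyclic at large scales and nearly a forest at small scales. This
leaves few ways to choose disjoint cycles.

The closest earlier work is \cite{CLVZ2025}. From it we take the digraph
formulation, the use of stable cycles, and the charging of exhaustive search to
the failure of a cheaper search. The link between undominated cycles and
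equilibria appears already in \cite{AOV2007}. The argument of \cite{CLVZ2025}
packs many disjoint cycles and shows that they cannot all be unstable. Ours works
with heavily overlapping cycles, and uses none of their probabilistic estimates.
The splitting procedure in Section~\ref{sec:sparse} is the usual directed
expander decomposition; see, for example, \cite{BGS2020}.

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:reduction} gives the
reduction and the algorithm. Sections~\ref{sec:counting}--\ref{sec:dense} treat
polynomial degrees. Section~\ref{sec:sparse} proves the dichotomy, and
Section~\ref{sec:time} deduces the running-time bound. Standard concentration and
mixing estimates are collected in the appendices.

\section{Setup}
\label{sec:setup}

Let \(\Row\) and \(\Col\) be disjoint sets of \(n\) rows and \(n\) columns, called the
two \emph{sides}, and put \(V=\Row\cup\Col\). A win--lose game is a pair
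\(A,B\in\{0,1\}^{\Row\times\Col}\). Probability vectors \(x\) on \(\Row\) and \(y\) on
\(\Col\) form a \emph{Nash equilibrium} if \(x\) is supported on the largest
coordinates of \(Ay\) and \(y\) is supported on the largest coordinates of
\(B^\top x\).

The digraph \(D\) on \(V\) has an arc \(c\to r\) when \(A_{rc}=1\), and an arc
\(r\to c\) when \(B_{rc}=1\). Its arc set is \(E(D)\). Set
\[
        M=\begin{pmatrix}0&A\\B^\top&0\end{pmatrix},
\]
so that \(M_{zu}=1\) exactly when \(u\to z\). Paths and cycles are directed and have
distinct vertices, and cycles of length two are allowed. A \emph{sink} is a vertex
with no outgoing arc.

\begin{definition}[Stable cycle]
Two distinct vertices \emph{conflict} if they have a common out-neighbor in \(D\).
A cycle of \(D\) is \emph{stable} if no two of its vertices conflict.
\end{definition}

This is slightly stricter than the definition in \cite{CLVZ2025}, since it also
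excludes chords.

\begin{definition}[Covered set]
A set \(F\subset V\) is \emph{covered} if it is the vertex set of a family of
vertex-disjoint cycles of \(D\). The empty set is covered. We write \(Z_s\) for the
number of covered sets of size at most \(s\), and \(Z=Z_{2n}\le4^n\).
\end{definition}

Fix \(\Lambda\ge1\). In the random model the \(2n^2\) possible arcs are present
independently, and for some \(p\in[0,1]\),
\begin{equation}
        \frac p\Lambda\le\Pbb\{e\in E(D)\}\le p
        \quad\text{for every possible arc }e.
        \label{eq:model}
\end{equation}
The iid model is the case \(\Lambda=1\). We put
\[
        d:=np.
\]
Positive constants \(c,C\) and implicit constants may depend on \(\Lambda\) and on
parameters declared fixed. They never depend on \(n\), \(p\) or the individual arc
probabilities. In probabilistic estimates, \(n\) is sufficiently large in terms of
the fixed parameters. Time is measured on a word RAM, with arithmetic on long
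integers charged at its usual polynomial cost.

\section{Cycle-cover reduction}
\label{sec:reduction}

Call a nonempty set \(F\subset V\) a \emph{basis} if \(M_{F,F}\) is nonsingular and
the vector \(w\) defined by \(w_F=M_{F,F}^{-1}\1\) and \(w_{V\setminus F}=0\) satisfies
\[
        w\ge0,\qquad Mw\le\1.
\]

\begin{lemma}[Bases and equilibria]
\label{lem:basis}
Every basis is covered, and normalizing its vector \(w\) on each side gives a Nash
equilibrium. The vertex set of a stable cycle is a basis.
\end{lemma}

\begin{proof}
A nonzero term in the expansion of \(\det M_{F,F}\) is a family of disjoint cycles
with vertex set \(F\). In particular \(F\) meets both sides. Since \(Mw=1\) on \(F\),
the vector \(w\) is nonzero on both sides. It is supported on vertices at which
\(Mw\) takes its largest value \(1\), which is the equilibrium condition.

If \(F\) carries a stable cycle, then every vertex of \(D\) has at most one
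in-neighbor in \(F\). Hence \(M_{F,F}\) is a permutation matrix, \(w=\1_F\), and
\(Mw\le\1\).
\end{proof}

The next statement is a form of the standard fact that some equilibrium comes
from a pair of complementary bases \cite{vonStengel2002}.

\begin{theorem}[Cycle-cover reduction]
\label{thm:reduction}
If \(D\) has at least one arc and no arc of \(D\) enters a sink, then \(D\) has a
basis.
\end{theorem}

\begin{proof}
Delete the isolated vertices. A basis of the remaining digraph is a basis of
\(D\). The remaining digraph has no sinks and has vertices on both sides. We
continue to write \(V\) and \(M\) for its vertex set and matrix.

Choose a positive vector \(b\in\R^V\) outside the finitely many proper subspaces
spanned by columns of \((M,I)\). Divide the payoffs of each action \(z\) by \(b_z\),
and take a Nash equilibrium of the resulting game. As there are no sinks, both
players receive positive payoffs. Rescaling the two strategies gives a nonzero
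vector \(w\ge0\) such that
\[
        Mw\le b,\qquad (Mw)_z=b_z\quad\text{for }z\in F:=\operatorname{supp}w.
\]
Thus \(b\) lies in the span of the columns \(Me_u\), \(u\in F\), and \(e_z\),
\(z\notin F\). By the choice of \(b\), these \(|V|\) columns are independent. Hence
\(M_{F,F}\) is nonsingular and \(w_F=M_{F,F}^{-1}b_F\).

Now let \(b\to\1\) along a sequence on which \(F\) is constant. The inequalities
pass to the limit, so \(F\) is a basis.
\end{proof}

The algorithm has two steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item If \(D\) has no arcs, output any pair of actions. If \(D\) has an arc
\(u\to z\) such that \(z\to u\) is also an arc or \(z\) is a sink, output the pair
\(u,z\). Otherwise delete the isolated vertices and continue.
\item For \(s=1,2,\ldots\), list the covered sets of size at most \(s\) and test
each one. Stop at the first basis and output its equilibrium.
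\end{enumerate}

\begin{proposition}[Deterministic cost]
\label{prop:cost}
The algorithm returns an exact equilibrium of every win--lose game. Step~1 takes
time \(O(n^2)\). If Step~2 is reached, it finds a basis and its equilibrium in time
at most
\[
        Cv^C Z_{s_*},
\]
where \(C\) is absolute, \(v\) is the number of non-isolated vertices, and \(s_*\) is
the least size of a basis.
\end{proposition}

\begin{proof}
Suppose Step~1 outputs an arc \(u\to z\). The player using \(z\) receives \(1\). The
other player either receives \(1\) or has no action with positive payoff. The
output is therefore an equilibrium. Step~2 is correct by Lemma~\ref{lem:basis}
and Theorem~\ref{thm:reduction}.

To list covered sets, decide for the \(v\) vertices in turn whether they belong to
the set. At a node of this binary tree, let \(I\) be the set of accepted vertices.
Form a bipartite graph on two copies of the vertices that have not been rejected.
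Give it an edge of cost one for each arc, and an edge of cost zero from each
\(u\notin I\) to its own copy. Its perfect matchings correspond to families of
disjoint cycles that cover \(I\) and avoid the rejected vertices. The cost of a
matching is the number of vertices covered.

Discard the node unless there is a perfect matching of cost at most \(s\); this is
decided in time polynomial in \(v\). Every retained node lies above a retained
leaf, and the retained leaves are the covered sets of size at most \(s\). Round
\(s\) therefore examines \(O(vZ_s)\) nodes. Testing a leaf takes polynomial time by
Gaussian elimination, and there are \(s_*\le v\) rounds.
\end{proof}

\section{Counting setup at polynomial degrees}
\label{sec:counting}

In this section and the next two, fix \(\gamma,L>0\) and an even integer
\(k\ge\max\{4,3/\gamma\}\). Assume
\begin{equation}
        n^\gamma\le d\le L\sqrt n,
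        \label{eq:dense-range}
\end{equation}
and put
\[
        \mu:=d^k\ge n^3.
\]
A \emph{potential cycle} is a cycle of length \(k\) in the complete bipartite
digraph on \(V\). It occupies a square subgame with \(k/2\) actions per player, and
there are \(\Theta(n^k)\) potential cycles. Let \(E_\Gamma\) be the event that
\(\Gamma\) is a stable cycle of \(D\), and let
\[
        X:=\sum_\Gamma\1_{E_\Gamma}.
\]

\begin{lemma}[First moment]
\label{lem:first-moment}
One has \(\Ebb X\ge c\mu\).
\end{lemma}

\begin{proof}
The event \(E_\Gamma\) imposes one condition on the arcs entering each vertex
\(z\), and these conditions are independent. If \(z\) is on \(\Gamma\), its arc in
\(\Gamma\) must be present and the other arcs from \(\Gamma\) to \(z\) must be absent.
If \(z\) is not on \(\Gamma\), at most one arc from \(\Gamma\) to \(z\) may be present.
Since \(p^2\le L^2/n\),
\[
        \Pbb(E_\Gamma)\ge(p/\Lambda)^k(1-p)^{k^2}(1-k^2p^2)^{2n}\ge cp^k.
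\]
Sum over \(\Gamma\).
\end{proof}

\section{Overlap decomposition of the second moment}
\label{sec:overlap}

The intersection of two distinct potential cycles is a disjoint union of paths,
where single vertices count as paths. Say that the pair has \emph{type} \((j,a)\)
if there are \(j\) paths with \(a\) arcs in total. The two cycles then share \(j+a\)
vertices.

\begin{lemma}[Overlap profile]
\label{lem:profile}
The expected number of ordered pairs of distinct \(k\)-cycles of \(D\) of type
\((j,a)\) is at most
\[
        C\mu^2n^{-j}d^{-a}.
\]
\end{lemma}

\begin{proof}
There are at most \(Cn^{2k-j-a}\) potential pairs of this type. The common arcs
are present with probability at most \(p^a\). Conditionally on them, the two
completions are independent, and each is present with probability at most
\(p^{k-a}\). The product of these bounds is
\(Cn^{2k-j-a}p^{2k-a}=C\mu^2n^{-j}d^{-a}\).
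\end{proof}

We need three partial sums of this profile. Among ordered pairs of \(k\)-cycles of
\(D\), equal pairs included, let
\begin{align*}
        Y_1&:=\#\{\text{pairs sharing a vertex}\},\\
        Y_2&:=\#\{\text{pairs sharing an arc}\},\\
        Y_3&:=\#\{\text{pairs sharing two vertices on the same side}\}.
\end{align*}

\begin{corollary}[Overlap summation]
\label{cor:summation}
For \(i=1,2,3\),
\[
        \Ebb Y_i\le\frac{C\mu^2}{nd^{\,i-1}}.
\]
\end{corollary}

\begin{proof}
Equal pairs contribute at most \(C\mu\le C\mu^2n^{-3}\). There are boundedly many
types. A distinct pair counted by \(Y_1\) has \(j\ge1\), and one counted by \(Y_2\)
has \(j\ge1\) and \(a\ge1\). A distinct pair counted by \(Y_3\) has either \(j=1\) and
\(a\ge2\), or \(j\ge2\). In the last case use \(n^{-2}\le L^2/(nd^2)\).
\end{proof}

Let \(m_0:=\Ebb|E(D)|\le2nd\).

\begin{proposition}[A well-spread family of stable cycles]
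\label{prop:spread}
There are constants \(c_1,C_1>0\) such that, with probability at least \(1/2\),
\begin{equation}
        X\ge c_1\mu,
        \qquad
        Y_i\le\frac{C_1\mu^2}{nd^{\,i-1}}\quad(i=1,2,3),
        \qquad
        |E(D)|\le m_0+n\sqrt d.
        \label{eq:typical}
\end{equation}
\end{proposition}

\begin{proof}
The event \(E_\Gamma\) depends only on the arcs leaving the vertices of \(\Gamma\).
Vertex-disjoint cycles therefore give independent events, and
\[
        \Var X\le\Ebb Y_1\le C\mu^2/n.
\]
By Lemma~\ref{lem:first-moment} and Chebyshev's inequality, the first condition
fails with probability \(O(1/n)\) if \(c_1\) is small. The same holds for the last
condition, because \(\Var|E(D)|\le2nd\). By Corollary~\ref{cor:summation} and
Markov's inequality, each bound on \(Y_i\) fails with probability at most \(1/10\)
if \(C_1\) is large.
\end{proof}

\section{Sharp failure rate at polynomial degrees}
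\label{sec:dense}

We now pass from probability \(1/2\) to a superexponential bound. Almost every
digraph is close to one satisfying \eqref{eq:typical}, and the bounds on the
\(Y_i\) prevent the difference from destroying all stable cycles.

\begin{theorem}[Stable cycles at polynomial degrees]
\label{thm:dense}
Under \eqref{eq:dense-range},
\[
        e^{-n\log n}
        \le
        \Pbb\{D\text{ has no stable cycle of length }k\}
        \le
        e^{-cn\log n}.
\]
\end{theorem}

\begin{proof}
For the lower bound, a fixed column receives arcs from all rows with probability
at least \((p/\Lambda)^n\ge n^{-n}\). In that case all rows conflict with one
another.

For the upper bound, let \(\mathcal T\) be the set of digraphs satisfying
\eqref{eq:typical}, and put \(E=E(D)\). We use three estimates from
Appendix~\ref{app:concentration}. Each fails with probability at most
\(e^{-cn\log n}\).

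First, Bernstein's inequality gives
\[
        \bigl||E|-m_0\bigr|\le n\sqrt{d\log n},
\]
and in particular \(|E|\le3nd\). Second, Talagrand's inequality in the form
\eqref{eq:talagrand}, with \(r=\sqrt{n\log n}\), gives a digraph
\(D_0\in\mathcal T\) whose arc set \(E_0\) satisfies
\[
        |E\setminus E_0|\le r\sqrt{|E|}\le2n\sqrt{d\log n}.
\]
It follows that
\[
        |E_0\setminus E|=|E\setminus E_0|+|E_0|-|E|\le4n\sqrt{d\log n}.
\]
Third, apply Lemma~\ref{lem:hubs} with \(\Delta=d^{5/4}\ge dn^{\gamma/4}\) and
\(\theta=c_1^2/(4C_1)\). It gives a set \(W\) of at most \(\theta n\) vertices such
that every out-neighbor of a vertex outside \(W\) has in-degree at most \(d^{5/4}\)
in \(D\).

Suppose that all three estimates hold. Let \(\mathcal B\) be the set of pairs of
vertices outside \(W\) that conflict in \(D\) but not in \(D_0\). Such a pair lies on
one side. It has a common out-neighbor \(z\) of in-degree at most \(d^{5/4}\), and
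one of its two arcs to \(z\) belongs to \(E\setminus E_0\). Hence
\[
        |\mathcal B|\le d^{5/4}|E\setminus E_0|\le2nd^{7/4}\sqrt{\log n}.
\]
A stable cycle of \(D_0\) is a stable cycle of \(D\) unless it contains a vertex of
\(W\), an arc of \(E_0\setminus E\), or a pair from \(\mathcal B\).

If each of \(m\) cycles is assigned one of \(q\) labels, then by Cauchy--Schwarz at
least \(m^2/q\) ordered pairs have equal labels. Label a cycle by one of the
offending objects it contains, and evaluate the \(Y_i\) in \(D_0\). The numbers of
\(k\)-cycles of the three kinds are then at most
\begin{align*}
        \sqrt{|W|\,Y_1}&\le c_1\mu/2,\\
        \sqrt{|E_0\setminus E|\,Y_2}&\le C\mu\,(\log n)^{1/4}d^{-1/4},\\
        \sqrt{|\mathcal B|\,Y_3}&\le C\mu\,(\log n)^{1/4}d^{-1/8}.
\end{align*}
Since \(d\ge n^\gamma\), their sum is less than \(c_1\mu\). But \(D_0\) has at least
\(c_1\mu\) stable \(k\)-cycles, so one of them is a stable cycle of \(D\).
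\end{proof}

\section{Dichotomy theorem via directed expansion}
\label{sec:sparse}

For a digraph \(H\) and \(U\subset V\), call the induced subgraph \(H[U]\) a
\emph{\(\phi\)-expander} if, for every \(S\subset U\), at least
\[
        \phi\min\{|S|,|U\setminus S|\}
\]
arcs of \(H\) go from \(S\) to \(U\setminus S\). The first two subsections are
deterministic. Below, \(H\) is a subgraph of \(D\), and conflicts always refer to
\(D\).

\subsection{Stable cycles inside an expander}

We use the following standard estimate, proved in Appendix~\ref{app:mixing}.

\begin{lemma}[Mixing]
\label{lem:mixing}
For \(0<\phi\le1\) and \(\Delta_0\ge1\) there is \(\lambda>0\) with the following
property. Let \(H[U]\) be a \(\phi\)-expander with \(|U|\ge2\) and with all in- and
out-degrees at most \(\Delta_0\). Then there is a nonnegative matrix \(P\) on \(U\),
with off-diagonal entries supported on the arcs of \(H[U]\), such that
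\[
        P(u,u)\le e^{-\lambda},
        \qquad
        \left|P^j(u,v)-\frac1{|U|}\right|\le e^{-\lambda j}
        \qquad(u,v\in U,\ j\ge1).
\]
\end{lemma}

\begin{lemma}[Conflict-free closed walks]
\label{lem:walk}
Fix \(\phi,\Delta_0,\lambda\) as in Lemma~\ref{lem:mixing}. Fix also
\(\delta,\beta>0\) and \(0<\gamma\le\min\{\lambda\beta/5,1/20\}\). Suppose that
\(|U|>\delta n\) and that
\begin{enumerate}[label=(\alph*)]
\item \(H[U]\) is a \(\phi\)-expander with in- and out-degrees at most \(\Delta_0\);
\item every vertex of \(U\) conflicts with at most \(n^{4\gamma}\) vertices;
\item no path of \(H[U]\) of length at most \(\beta\log n\) has conflicting
endpoints.
\end{enumerate}
Then, for large \(n\), the digraph \(D\) has a stable cycle of length at most
\(t:=2\lceil2\lambda^{-1}\log n\rceil\).
\end{lemma}

\begin{proof}
Give each cyclic sequence \((u_i)_{i\in\mathbb Z/t\mathbb Z}\) in \(U\) the weight
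\(\prod_iP(u_i,u_{i+1})\). For \(j\ge t/2\) we have \(e^{-\lambda j}\le n^{-2}\), and
therefore
\[
        \frac1{2|U|}\le P^j(u,v)\le\frac2{|U|}.
\]
The total weight is \(\tr P^t\ge1/2\). The constant sequences have total weight at
most \(2ne^{-\lambda t}=o(1)\).

Any two positions can be written as \(i\) and \(i+j\) with \(1\le j\le t/2\). Suppose
first that \(j\le\beta\log n\). In a sequence of positive weight, \(u_i\) and
\(u_{i+j}\) are either equal or joined by a path of length at most \(j\) in \(H[U]\).
By (c), they do not conflict.

Suppose next that \(j>\beta\log n\). Then \(e^{-\lambda j}\le n^{-5\gamma}\). By (b),
the sequences in which \(u_i\) and \(u_{i+j}\) conflict have total weight
\[
        \sum_{u,v\text{ in conflict}}P^j(u,v)P^{t-j}(v,u)
        \le
        |U|n^{4\gamma}\left(\frac1{|U|}+n^{-5\gamma}\right)\frac2{|U|}
        =O(n^{-\gamma}).
\]
The sum of these bounds over all \(i,j\) is \(O(t^2n^{-\gamma})=o(1)\).

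Hence some nonconstant sequence of positive weight has no conflicts. After
consecutive repetitions are removed, it is a closed walk in \(H\). Any cycle
contained in this walk is stable.
\end{proof}

\subsection{Digraphs without a large expander}

Given an ordered partition \(V_1,\ldots,V_r\) of a vertex set, call an arc
\emph{internal} if both ends lie in one part. Call it \emph{backward} if it goes
from \(V_i\) to \(V_j\) with \(j<i\).

\begin{lemma}[Ordered decomposition]
\label{lem:decomposition}
Let \(0<\delta,\eta<1\) and
\begin{equation}
        \phi:=\frac{\eta}{2\lceil\log_2(2/\delta)\rceil}.
        \label{eq:phi}
\end{equation}
Let \(V_0\subset V\), and suppose that no set \(U\subset V\setminus V_0\) with
\(|U|>\delta n\) induces a \(\phi\)-expander in \(H\). Then \(V\setminus V_0\) has an
ordered partition into \(r\le5/\delta\) parts, each of size at most \(\delta n\),
with at most \(\eta n\) backward arcs of \(H\).
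\end{lemma}

\begin{proof}
Begin with a single part. While some part \(U\) has more than \(\delta n\) vertices,
choose \(S\subset U\) violating expansion, and replace \(U\) by the consecutive parts
\(U\setminus S\) and \(S\). This creates fewer than
\(\phi\min\{|S|,|U\setminus S|\}\) backward arcs. Charge \(\phi\) to each vertex of
the smaller new part.

Each charge at least halves the part containing the vertex, and parts of size at
most \(\delta n\) are not split. A vertex is therefore charged at most
\(\lceil\log_2(2/\delta)\rceil\) times. The total charge is at most \(\eta n\).

Finally, merge consecutive parts whenever their union has size at most
\(\delta n\). This creates no backward arcs. Afterwards any two consecutive parts
have more than \(\delta n\) vertices together, so \(r\le4/\delta+1\le5/\delta\).
\end{proof}

The \emph{cycle rank} of a digraph is the number of arcs outside a spanning forest
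of its underlying undirected multigraph. If the cycle rank is \(\rho\), then exactly
\(2^\rho\) arc sets have even total degree at every vertex.

\begin{lemma}[Counting covered sets]
\label{lem:count}
Suppose that \(|V_0|\le\eta n\) and that \(V\setminus V_0\) has an ordered partition as
in Lemma~\ref{lem:decomposition}, with \(H=D\). Let \(\rho\) be the cycle rank of the
subgraph of internal arcs. Then
\[
        Z\le2^\rho\sum_{j\le12\eta n/\delta}\binom{|E(D)|}{j}.
\]
\end{lemma}

\begin{proof}
Give the vertices of \(V_i\) level \(i\), for \(0\le i\le r\). Consider a family of
disjoint cycles. At most \(2\eta n\) of its arcs are backward or enter \(V_0\), and
each of these lowers the level by at most \(r\). Every other non-internal arc
raises the level by at least one. The total change of level around a cycle is
zero. Hence the family uses at most
\[
        2\eta n(r+1)\le12\eta n/\delta
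\]
non-internal arcs.

If two families use the same non-internal arcs, their symmetric difference is a
set of internal arcs with even degree at every vertex. Each choice of
non-internal arcs is therefore shared by at most \(2^\rho\) families.
\end{proof}

\subsection{Probabilistic inputs}

Fix \(K\ge1\) and put
\begin{equation}
        d_0:=4\Lambda(K+4),
        \qquad
        K_1:=4d_0+K.
        \label{eq:d0}
\end{equation}
Let \(H=D\) if \(d\le d_0\). Otherwise obtain \(H\) by keeping each arc of \(D\)
independently with probability \(d_0/d\). Different possible arcs remain
independent, and each belongs to \(H\) with probability at most \(d_0/n\). If
\(d\ge d_0\), this probability is also at least \(d_0/(\Lambda n)\).

\begin{lemma}[Sparsity and cuts]
\label{lem:sparsity}
Fix \(0<\eps<1\). There is \(0<\delta\le1/20\) such that each of the following holds
with probability at least \(1-e^{-Kn}\).
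\begin{enumerate}[label=(\alph*)]
\item \(H\) has at most \(K_1n\) arcs.
\item Every subgraph of \(H\) whose undirected components have at most \(\delta n\)
vertices has cycle rank at most \(\eps n\).
\item If \(d\ge d_0\), then more than \(n\) arcs of \(H\) go from \(V^+\) to \(V^-\),
for all disjoint sets \(V^-,V^+\) with
\[
        0.9n\le|V^-|\le0.95n,
        \qquad
        |V\setminus(V^-\cup V^+)|\le n/20.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \(\Ebb e^{|E(H)|}\le e^{2(e-1)d_0n}\le e^{4d_0n}\) and Markov's
inequality.

If (b) fails, then \(H\) contains a forest with components of size at most
\(\delta n\), together with \(m=\lceil\eps n\rceil\) further arcs, each inside a
component. The sum over all arc sets of the probability of being contained in
\(H\) is at most
\[
        (1+d_0/n)^{2n^2}\le e^{2d_0n}.
\]
For a given forest, at most \(2\delta n^2\) possible arcs lie inside its
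components. For small \(\delta\), the failure probability is thus at most
\[
        e^{2d_0n}\frac{(2\delta d_0n)^m}{m!}
        \le
        e^{2d_0n}\left(\frac{2e\delta d_0}{\eps}\right)^{\eps n}
        \le e^{-Kn}.
\]

For (c), let \(V^-\) contain \(a\) rows and \(b\) columns. The number of possible arcs
from \(V^+\) to \(V^-\) is at least
\[
        (0.95n-a)b+(0.95n-b)a
        \ge(a+b)\left(0.95n-\frac{a+b}2\right)
        \ge0.4n^2.
\]
The number \(N\) of them in \(H\) therefore satisfies
\[
        \Pbb\{N\le n\}\le e^n\,\Ebb e^{-N}
        \le\exp\left(n-(1-e^{-1})\frac{0.4d_0n}{\Lambda}\right)
        \le e^{-(K+3)n}.
\]
There are at most \(9^n\le e^{3n}\) choices of the two sets.
\end{proof}

\begin{lemma}[Removal of local conflicts]
\label{lem:defects}
Fix \(0<\beta\le1/(4\log d_0)\), and suppose that \(d\le n^{1/20}\). With probability
at least \(1-e^{-Kn}\), some set of at most \(5K\beta n\) vertices meets every path of
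\(H\) that has length at most \(\beta\log n\) and conflicting endpoints.
\end{lemma}

\begin{proof}
Call such a path a \emph{defect}. The expected number of paths
\(u_0\to\cdots\to u_j\) in \(H\) is at most \(2nd_0^j\). Condition on one of them being
present. The vertex \(u_1\) is a common out-neighbor of \(u_0\) and \(u_j\) with
probability at most \(p\). Any other common out-neighbor requires two arcs that are
not on the path. The endpoints therefore conflict with probability at most
\(p+np^2\). The expected number of defects is at most
\[
        \sum_{1\le j\le\beta\log n}2d_0^j(d+d^2)\le\sqrt n.
\]

Whether a given sequence of vertices is a defect depends only on the arcs leaving
those vertices. These events are independent for disjoint sequences. As in the
disjointness lemma of Erd\H{o}s and Tetali \cite{ET1990}, the probability of
\(m=\lceil4Kn/\log n\rceil\) vertex-disjoint defects is thus at most
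\[
        \frac{n^{m/2}}{m!}\le n^{-m/4}\le e^{-Kn}.
\]
Outside this event, a maximal family of disjoint defects has at most
\(m(\beta\log n+1)\le5K\beta n\) vertices. It meets every defect by maximality.
\end{proof}

\subsection{The dichotomy at all densities}

\begin{theorem}[Short stable cycle or few covered sets]
\label{thm:dichotomy}
Fix \(K\ge1\) and \(0<\eps<1\), and let \(d_0=4\Lambda(K+4)\). There is a constant
\(C_*\) such that, uniformly in \(p\in[0,1]\), at least one of the following holds
with probability \(1-O(e^{-Kn})\):
\begin{enumerate}[label=(\roman*)]
\item \(D\) has a stable cycle of length at most \(C_*\log n\);
\item \(d\le d_0\) and \(Z\le e^{2\eps n}\).
\end{enumerate}
\end{theorem}

\begin{proof}
We choose the constants in order. Take \(K_1\) from \eqref{eq:d0} and \(\delta\) from
Lemma~\ref{lem:sparsity}. Choose \(0<\eta\le1/20\) so small that a set with at most
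\(K_1n\) elements has at most \(e^{\eps n}\) subsets of size at most
\(12\eta n/\delta\). Define \(\phi\) by \eqref{eq:phi}, put \(\Delta_0=6K_1/\eta\), and
take \(\lambda\) from Lemma~\ref{lem:mixing}. Finally, set
\[
        \beta=\min\left\{\frac1{4\log d_0},\frac{\eta}{15K}\right\},
        \qquad
        \gamma=\min\left\{\frac{\lambda\beta}5,\frac1{20}\right\}.
\]

A cycle of length two is stable, since its vertices lie on opposite sides. The
\(n^2\) possible cycles of this length are independent, so
\begin{equation}
        \Pbb\{D\text{ has no cycle of length two}\}\le e^{-d^2/\Lambda^2}.
        \label{eq:two-cycle}
\end{equation}
This proves the theorem for \(d\ge\Lambda\sqrt{Kn}\). For
\(n^\gamma\le d\le\Lambda\sqrt{Kn}\), it follows from Theorem~\ref{thm:dense}.

Now let \(d\le n^\gamma\). With probability \(1-O(e^{-Kn})\), the conclusions of
Lemmas~\ref{lem:sparsity} and~\ref{lem:defects} hold, and so does that of
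Lemma~\ref{lem:hubs} with \(\Delta=n^{2\gamma}\) and \(\theta=\eta/3\). Work on this
event. Let \(V_0\) be the union of
\begin{itemize}
\item the vertices of total degree greater than \(\Delta_0\) in \(H\);
\item the set given by Lemma~\ref{lem:defects};
\item the set \(W\) given by Lemma~\ref{lem:hubs}.
\end{itemize}
Each of these sets has at most \(\eta n/3\) elements. For the first, this follows
from \(|E(H)|\le K_1n\). Thus \(|V_0|\le\eta n\). A vertex outside \(V_0\) conflicts with
at most \(\Delta^2=n^{4\gamma}\) vertices.

If some \(U\subset V\setminus V_0\) with \(|U|>\delta n\) induces a \(\phi\)-expander in
\(H\), then Lemma~\ref{lem:walk} gives (i). Otherwise
Lemma~\ref{lem:decomposition} gives an ordered partition of \(V\setminus V_0\), with
parts of size at most \(\delta n\le n/20\) and at most \(\eta n\) backward arcs.

In the latter case, let \(V^-\) be the shortest initial union of parts with at
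least \(0.9n\) vertices, and let \(V^+\) be the union of the remaining parts. All
arcs from \(V^+\) to \(V^-\) are backward, so there are at most \(\eta n\le n\) of them.
By Lemma~\ref{lem:sparsity}(c), this forces \(d<d_0\). Hence \(H=D\). The internal
arcs have cycle rank at most \(\eps n\) by Lemma~\ref{lem:sparsity}(b).
Lemma~\ref{lem:count} and the choice of \(\eta\) now give
\[
        Z\le2^{\eps n}e^{\eps n}\le e^{2\eps n},
\]
which is (ii).
\end{proof}

\begin{remark}
Alternative (ii) cannot be omitted. In the iid model with \(d>0\) fixed, \(D\)
consists of a single Hamilton cycle with probability
\[
        n!\,(n-1)!\,p^{2n}(1-p)^{2n^2-2n}=e^{-O(n)}.
\]
This exceeds \(e^{-Kn}\) by an exponential factor when \(K\) is large. In that game
the support of an equilibrium contains the predecessor of each of its vertices,
so it is all of \(V\).
\end{remark}

\section{Expected running-time theorem}
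\label{sec:time}

Let \(\mathcal E\) be the event that the algorithm reaches Step~2.

\begin{lemma}[Cost of short covered sets]
\label{lem:short}
If \(1/20\le d\le\frac14\log n\), then
\begin{equation}
        \Pbb(\mathcal E)\le\exp(-cne^{-2d}).
        \label{eq:sinks}
\end{equation}
Moreover, for fixed \(C_*\) and \(t=C_*\log n\), uniformly over \(d\ge1/20\),
\begin{equation}
        \Ebb[\1_{\mathcal E}Z_t]\le e^{-c\log^2n}.
        \label{eq:short}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \(1/20\le d\le\frac14\log n\). A given row is a sink with an incoming
arc with probability at least
\[
        (1-p)^n(1-e^{-d/\Lambda})\ge ce^{-2d}.
\]
These events are independent for different rows, and none occurs on
\(\mathcal E\). This proves \eqref{eq:sinks}. In particular,
\(\Pbb(\mathcal E)\le e^{-c\sqrt n}\) in this range. Since \(Z_t\le(2n+1)^t\),
\eqref{eq:short} follows.

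Suppose instead that \(d\ge\frac14\log n\). A covered set has the same number \(j\)
of vertices on each side, and it carries a perfect matching in each direction.
Hence
\[
        \Ebb Z_t\le\sum_{0\le j\le t/2}\binom nj^2(j!)^2p^{2j}
        \le\sum_{0\le j\le t/2}d^{2j}\le2d^t.
\]
The variable \(Z_t\) increases when arcs are added. The absence of cycles of length
two is a decreasing event containing \(\mathcal E\). By Harris's inequality and
\eqref{eq:two-cycle},
\[
        \Ebb[\1_{\mathcal E}Z_t]\le2d^te^{-d^2/\Lambda^2}.
\]
Here \(t=O(d)\) and \(d\ge\frac14\log n\), so the right side is at most
\(e^{-c\log^2n}\).
\end{proof}

\begin{theorem}[Expected linear time at every density]
\label{thm:main}
For every \(\Lambda\ge1\) there is a constant \(C_\Lambda\) with the following
property. Let \(n\ge1\) and \(p\in[0,1]\), and let the entries of
\(A,B\in\{0,1\}^{n\times n}\) be independent, with success probabilities in
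\([p/\Lambda,p]\). Then the algorithm of Section~\ref{sec:reduction} returns an exact
Nash equilibrium, and its running time satisfies
\[
        \Ebb\,T(A,B)\le C_\Lambda n^2.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cost}, it suffices to prove
\begin{equation}
        \Ebb[\1_{\mathcal E}v^CZ_{s_*}]=O(1)
        \label{eq:target}
\end{equation}
uniformly in \(p\). Bounded values of \(n\) only affect the constant.

First let \(d\le1/20\). On \(\mathcal E\), each of the \(v\) non-isolated vertices has
an out-neighbor that is also non-isolated. Therefore
\[
        \Pbb(\mathcal E\cap\{v=j\})\le\binom{2n}{j}(jp)^j\le(2ed)^j.
\]
Since \(Z\le2^v\), the left side of \eqref{eq:target} is at most
\(\sum_{j\ge1}j^C(e/5)^j\), which is finite.

Now let \(d\ge1/20\). Take \(K=2\), so that \(d_0=24\Lambda\). By \eqref{eq:sinks},
there is \(c_2\in(0,1)\) such that \(\Pbb(\mathcal E)\le e^{-c_2n}\) whenever
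\(1/20\le d\le d_0\). Apply Theorem~\ref{thm:dichotomy} with \(\eps=c_2/4\), and put
\(t=C_*\log n\).

In alternative (i), Lemma~\ref{lem:basis} gives \(s_*\le t\). In alternative (ii),
we have \(d\le d_0\) and \(Z_{s_*}\le e^{c_2n/2}\). If neither holds, we use
\(Z_{s_*}\le4^n\). Consequently,
\[
        \Ebb[\1_{\mathcal E}Z_{s_*}]
        \le
        \Ebb[\1_{\mathcal E}Z_t]+e^{-c_2n/2}+O(4^ne^{-2n})
        \le e^{-c\log^2n},
\]
by \eqref{eq:short} and \(4<e^2\). Since \(v\le2n\), this proves \eqref{eq:target}.
\end{proof}

\appendix

\section{Concentration and degree estimates}
\label{app:concentration}

If \(N\) is a sum of independent indicators with mean \(m\), then
\(\Ebb e^{sN}\le\exp(m(e^s-1))\) for real \(s\). Bernstein's inequality states that
\[
        \Pbb\{|N-m|\ge x\}\le2\exp\left(-\frac{x^2}{2m+2x/3}\right).
\]
Harris's inequality \cite{Harris1960} states that an increasing and a decreasing
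function of independent indicators have nonpositive covariance.

For a point \(\omega\) and a set \(\mathcal T\) in a finite product probability space,
define
\[
        d_T(\omega,\mathcal T)
        :=\sup_{a\ge0,\ \|a\|_2\le1}\ \min_{\omega'\in\mathcal T}
        \sum_{e:\,\omega_e\ne\omega'_e}a_e.
\]
Talagrand's inequality \cite{Talagrand1995} states that
\(\Pbb(\mathcal T)\,\Pbb\{d_T(\omega,\mathcal T)\ge r\}\le e^{-r^2/4}\). Take \(a\) to
be the normalized indicator of \(E(D)\). If \(\Pbb\{D\in\mathcal T\}\ge1/2\), we obtain
\begin{equation}
        \Pbb\left\{\exists D_0\in\mathcal T:\
        |E(D)\setminus E(D_0)|\le r\sqrt{|E(D)|}\right\}
        \ge1-2e^{-r^2/4}.
        \label{eq:talagrand}
\end{equation}

\begin{lemma}[Few vertices see a large degree]
\label{lem:hubs}
Fix \(\alpha,\theta>0\), and let \(\Delta\ge dn^\alpha\). Let \(W\) be the set of
vertices that have out-degree greater than \(\Delta\), or have an out-neighbor of
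in-degree greater than \(\Delta\). Then
\[
        \Pbb\{|W|>\theta n\}\le e^{-cn\log n}.
\]
\end{lemma}

\begin{proof}
Let \(N_z\) be the in-degree of \(z\) if this exceeds \(\Delta\), and zero otherwise.
These \(2n\) variables are independent. For integers \(j>\Delta\),
\[
        \Pbb\{N_z=j\}\le\frac{d^j}{j!}\le(en^{-\alpha})^j.
\]
Hence \(\Ebb n^{\alpha N_z/2}\le1+\sum_{j\ge1}(en^{-\alpha/2})^j\le2\), and
\[
        \Pbb\Bigl\{\sum_zN_z>\theta n/2\Bigr\}\le4^nn^{-\alpha\theta n/4}.
\]
The same estimate holds for out-degrees. The size of \(W\) is at most the sum of
the two totals.
\end{proof}

\section{Mixing on directed expanders}
\label{app:mixing}

We use two classical results. Hoffman's theorem \cite{Hoffman1960} states that a
digraph has a circulation with all arc values in \([1,b]\), where \(b\ge1\), provided
every vertex set has at most \(b\) times as many entering arcs as leaving arcs.
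Cheeger's inequality \cite{SJ1989} concerns a symmetric stochastic matrix \(\bar P\)
on \(U\) such that
\[
        \sum_{u\in S,\ v\notin S}\bar P(u,v)\ge\Phi|S|
        \qquad\text{whenever }|S|\le|U|/2.
\]
It states that \(\langle g,\bar Pg\rangle\le(1-\Phi^2/2)\|g\|^2\) for all
\(g\perp\1\). The passage to nonreversible lazy chains below is standard; see
\cite{Fill1991}.

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
In \(H[U]\), at most \(\Delta_0\min\{|S|,|U\setminus S|\}\) arcs enter a set \(S\), and at
least \(\phi\min\{|S|,|U\setminus S|\}\) arcs leave it. Hoffman's theorem gives a
circulation \(f\) with \(1\le f\le\Delta_0/\phi\).

Put \(J=2\Delta_0^2/\phi\), and let \(P(u,v)=f(u,v)/J\) on the arcs. Choose the
diagonal so that the row sums are one. Since \(f\) is a circulation, \(P\) is doubly
stochastic. Every vertex has between \(1\) and \(\Delta_0\) outgoing arcs, so
\[
        \tfrac12\le P(u,u)\le1-J^{-1}.
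\]

The matrix \(2P-I\) is doubly stochastic, and hence a contraction in \(\ell_2\).
Expanding \(\|2Pg-g\|^2\le\|g\|^2\) gives \(\|Pg\|^2\le\langle g,Pg\rangle\). The matrix
\(\bar P=(P+P^\top)/2\) satisfies the hypothesis of Cheeger's inequality with
\(\Phi=\phi/J\). Thus, for \(g\perp\1\),
\[
        \|Pg\|^2\le\langle g,\bar Pg\rangle\le e^{-\Phi^2/2}\|g\|^2.
\]
Since \(P\) preserves \(\1^\perp\), the operator norm of \(P^j-|U|^{-1}\1\1^\top\) is at
most \(e^{-\Phi^2j/4}\). Both claims follow with \(\lambda=\Phi^2/4\le J^{-1}\).
\end{proof}

\end{document}
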